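\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness for the 3D quintic GP hierarchy]{A short proof of uniqueness for the 3D quintic Gross-Pitaevskii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hong, Taliaferro and Xie that small solutions of the quintic Gross-Pitaevskii hierarchy on $\R^3$ are unconditionally unique in the critical space $\dot{\mathfrak H}^1$. The hierarchy is tested against the flow of an ordinary differential equation in finite dimensions. Beyond textbook analysis, we use only the quantum de Finetti theorem and one non-endpoint Strichartz estimate for the free equation. No Duhamel expansion, combinatorics, superposition principle or well-posedness theory for the NLS is needed. The same argument treats the quintic Hartree hierarchy without smallness.
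\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

The purpose of this paper is to give an elementary proof of the main theorem of Hong, Taliaferro and Xie \cite{HTX}.

That theorem concerns the quintic Gross-Pitaevskii (GP) hierarchy
\begin{equation}\label{hierarchy}
i\partial_t\gamma^{(k)}=(-\Delta_{\ux_k}+\Delta_{\ux_k'})\gamma^{(k)}+\lambda\sum_{j=1}^kB_{j;k+1,k+2}\gamma^{(k+2)},\qquad k\ge1,
\end{equation}
with $\lambda=\pm1$. The unknown $\gamma^{(k)}(t)$ is a trace class operator on $L^2_{sym}(\R^{3k})$, identified with its kernel $\gamma^{(k)}(t,\ux_k;\ux_k')$, and the contraction is
\[
(B_{j;k+1,k+2}\gamma^{(k+2)})(\ux_k;\ux_k')=\gamma^{(k+2)}(\ux_k,x_j,x_j;\ux_k',x_j,x_j)-\gamma^{(k+2)}(\ux_k,x_j',x_j';\ux_k',x_j',x_j').
\]
Its factorized solutions $(|u\ra\la u|)^{\otimes k}$ come from the nonlinear Schr\"odinger equation (NLS) $i\partial_tu=-\Delta u+\lambda|u|^4u$.

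Put $U^{(k)}(t)=e^{it(\Delta_{\ux_k}-\Delta_{\ux_k'})}$. A \emph{mild solution} on $[0,T)$ satisfies\footnote{The Duhamel term is printed with the opposite sign in \cite{HTX}. This is immaterial, since $\lambda$ may have either sign.}
\begin{equation}\label{mild}
\gamma^{(k)}(t)=U^{(k)}(t)\gamma^{(k)}(0)-i\lambda\sum_{j=1}^k\int_0^tU^{(k)}(t-s)B_{j;k+1,k+2}\gamma^{(k+2)}(s)\,ds
\end{equation}
for all $k$ and $t$. We need \eqref{mild} only in the weak sense, paired with tensor products of Schwartz functions. The solution belongs to $L^\infty_{t\in[0,T)}\dot{\mathfrak H}^1$ if, for some $M>0$,
\begin{equation}\label{bound}
\Tr|R^{(k,1)}\gamma^{(k)}(t)|\le M^{2k}\qquad(k\ge1,\ 0\le t<T),
\end{equation}
where $R^{(k,1)}=\prod_{j=1}^k(-\Delta_{x_j})^{1/2}(-\Delta_{x_j'})^{1/2}$.

By a $k$-particle density matrix we mean a non-negative operator of trace one on $L^2_{sym}(\R^{3k})$. A sequence of density matrices is \emph{admissible} if $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$ for all $k$. A sequence $\{\gamma^{(k)}\}$ is a \emph{limiting hierarchy} if there are $N$-particle density matrices $\gamma_N$ such that, for every $k$, the partial traces $\Tr_{k+1,\dots,N}\gamma_N$ converge weak-$*$ in the trace class to $\gamma^{(k)}$.

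\begin{thm}[Uniqueness for the GP hierarchy \cite{HTX}]\label{thm:GP}
There is an absolute constant $M_0>0$ with the following property. Let $0<T\le\infty$ and $M\le M_0$. For given initial data, \eqref{hierarchy} has at most one mild solution on $[0,T)$ that satisfies \eqref{bound} and is, at each time, admissible or a limiting hierarchy.
\end{thm}

The second theorem of \cite{HTX} concerns the quintic Hartree hierarchy. There the contraction is replaced by\footnote{This is the operator estimated in \cite[Sections 4 and 5]{HTX}. The formula in the introduction of that paper carries a second factor of $V$.}
\[
B_{j;k+1,k+2}\gamma^{(k+2)}=\Tr_{k+1,k+2}\big[V(x_j-x_{k+1},x_j-x_{k+2}),\gamma^{(k+2)}\big]
\]
for a real potential $V$. We recover this theorem too, for a class of potentials that contains every $L^r$ with $1\le r\le\infty$.

\begin{thm}[Uniqueness for the Hartree hierarchy]\label{thm:Hartree}
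Let $V\in L^1(\R^6)+L^\infty(\R^6)$ be real. Then the conclusion of Theorem \ref{thm:GP} holds for the Hartree hierarchy with any $M<\infty$.
\end{thm}

\subsection{Related works}

Erd\H{o}s, Schlein and Yau \cite{ESY} proved uniqueness for the cubic GP hierarchy on $\R^3$ by a Feynman graph expansion. Klainerman and Machedon \cite{KM} organized the Duhamel expansion by a board game, which T.~Chen and Pavlovi\'c \cite{CP} adapted to the quintic case. T.~Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} combined the board game with the quantum de Finetti theorem and an induction over trees. The proof in \cite{HTX} follows this scheme and uses the endpoint Strichartz estimate \cite{KT}. X.~Chen and Holmer \cite{CH} extended the scheme to large solutions on $\mathbb T^3$.

Ammari, Liard and Rouffort \cite{ALR}, building on \cite{AL}, found a route without combinatorics. They show that the de Finetti measures solve a Liouville equation, and that every solution of this equation is a superposition of weak solutions of the NLS. Uniqueness for the NLS therefore passes to the hierarchy. X.~Chen, Holmer and Shen \cite{CHS} recently used this principle, together with the global theory of the energy-critical NLS, to remove the smallness assumption in the defocusing case.

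For small solutions and either sign, uniqueness for the NLS follows quickly from the endpoint Strichartz estimate; see \cite[Section 2.2]{CHS}. Combined with \cite{ALR}, this is the simplest earlier proof of Theorem \ref{thm:GP} that we know. Most of its work lies in the infinite-dimensional superposition principle. One disintegrates the measures over finite-dimensional projections, applies the superposition principle for rough vector fields (see \cite[Chapter 8]{AGS}), proves tightness on a space of paths, and shows that the limit is carried by solutions. We keep only the elementary first step of \cite{ALR}, the passage to the Liouville equation, which we prove in Lemma \ref{lem:Liouville}. The superposition principle and the endpoint estimate are both replaced by Lemma \ref{lem:flow}, an a priori bound for a polynomial ODE.

Our argument is an instance of Holmgren's duality method, and its ingredients have precedents. Foias used test functions transported by a Galerkin flow to prove uniqueness of statistical solutions of the two-dimensional Navier-Stokes equations \cite{Foias}; see also \cite[Chapter V]{FMRT}. Spohn \cite{Spohn} proved uniqueness for the Vlasov hierarchy through the classical de Finetti theorem and the Vlasov flow. For individual solutions of the periodic NLS, uniqueness is deduced from stability of the flow in a negative Sobolev norm in \cite[Section 2.1]{CHS} and by Luo and Zheng \cite{LZ}. The latter use a frequency-truncated flow, and get the negative norm bound from the positive one through the symplectic form. Our computation in Section \ref{sec:proof} is an averaged analogue of theirs. The use of the pair $\dot H^{\pm1}$ for the present problem goes back to \cite{HTX}. What we add is a way to apply such a duality argument directly to the critical hierarchy on $\R^3$.

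\subsection{Strategy of the proof}

By the de Finetti theorem, the hierarchy describes the evolution of the averages of polynomials against a family of probability measures. By Weierstrass approximation, it does the same for $C^1$ functions of finitely many coordinates. We choose a function that is constant along a finite-dimensional truncation of the NLS. Its average is conserved up to the truncation error, which tends to zero in $\dot H^{-1}$. It thus suffices to bound the derivative of the truncated flow in $\dot H^{-1}$, uniformly in the dimension.

No nonzero projection of finite rank commutes with the Laplacian on $\R^3$. We therefore truncate after passing to the interaction picture. This leaves the free evolution intact, so that the Strichartz estimate remains available.

\subsection{Notation}

We write $\la f,g\ra=\int\bar fg\,dx$, also for the pairing of $H^1$ with $H^{-1}$. Derivatives are taken over $\R$, and $DF(z)[h]$ is the derivative of $F$ at $z$ in the direction $h$. The constants $C$, $C_0$, $C_1$ and those implicit in $\lesssim$ are absolute. For an interval $I$ we set
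\[
\|u\|_{S(I)}=\|\nabla u\|_{L^5(I;L^{30/11}(\R^3))}.
\]
A \emph{monomial} is a function of the form
\begin{equation}\label{monomial}
Q(\phi)=\prod_{j=1}^k\la f_j,\phi\ra\prod_{j=1}^\ell\overline{\la g_j,\phi\ra},\qquad k,\ell\ge0,\quad f_j,g_j\in H^1(\R^3).
\end{equation}

\subsection{Organization of the paper}

Section \ref{sec:outline} reduces Theorem \ref{thm:GP} to Proposition \ref{prop:main}. Sections \ref{sec:Liouville} and \ref{sec:flow} contain one lemma each. Section \ref{sec:proof} combines them and gives the changes needed for Theorem \ref{thm:Hartree}. The product estimates, which follow from the inequalities of H\"older and Sobolev, are proved in Appendix \ref{sec:appendix}.

\section{Outline of the proof}\label{sec:outline}

\subsection{Quantum de Finetti theorem}

We quote the strong and weak versions together, from \cite[Theorems 2.1 and 2.2]{LNR}. The strong version is due to St{\o}rmer \cite{Stormer} and to Hudson and Moody \cite{HM}. For the weak version see also \cite{AN}.

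\begin{thm}[Quantum de Finetti theorem]\label{thm:dF}
If $\{\gamma^{(k)}\}$ is admissible or a limiting hierarchy, then there is a Borel probability measure $\mu$ on the closed unit ball of $L^2(\R^3)$, invariant under $\phi\mapsto e^{i\theta}\phi$, such that
\[
\gamma^{(k)}=\int(|\phi\ra\la\phi|)^{\otimes k}\,d\mu(\phi)\qquad\text{for all }k\ge1.
\]
\end{thm}

\subsection{Setup}

Let $\{\gamma^{(k)}(t)\}$ be a solution as in Theorem \ref{thm:GP}. For each $t$, choose a measure $\mu_t$ representing it. By \eqref{bound} and monotone convergence in a frequency cutoff,
\begin{equation}\label{moments}
\int\|\phi\|_{\dot H^1}^{2k}\,d\mu_t=\Tr\big(R^{(k,1)}\gamma^{(k)}(t)\big)\le M^{2k}.
\end{equation}
As in \cite{CHPS}, Chebyshev's inequality with $k\to\infty$ shows that $\mu_t$ is carried by
\[
K=\{\phi\in H^1:\ \|\phi\|_{L^2}\le1,\ \|\phi\|_{\dot H^1}\le M\}.
\]
The contraction is evaluated under the integral sign, as in \cite{HTX}:
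\begin{equation}\label{contraction}
(B_{j;k+1,k+2}\gamma^{(k+2)})(t,\ux_k;\ux_k')=\int\big(|\phi(x_j)|^4-|\phi(x_j')|^4\big)\prod_{m=1}^k\phi(x_m)\overline{\phi(x_m')}\,d\mu_t(\phi).
\end{equation}

We pass to the interaction picture. Let $\nu_t$ be the image of $\mu_t$ under $e^{-it\Delta}$. It is again a phase invariant probability measure on $K$. In this picture the vector field of the NLS is
\[
b_t(\phi)=-i\lambda e^{-it\Delta}\big(|e^{it\Delta}\phi|^4e^{it\Delta}\phi\big).
\]
By \eqref{fixed time},
\begin{equation}\label{Lipschitz}
\|b_t(\phi)-b_t(\psi)\|_{\dot H^{-1}}\lesssim\big(\|\phi\|_{\dot H^1}+\|\psi\|_{\dot H^1}\big)^4\|\phi-\psi\|_{\dot H^1}.
\end{equation}
In particular, $\|b_t(\phi)\|_{\dot H^{-1}}\lesssim M^5$ on $K$.

\subsection{Finite-dimensional reduction}

Consider the cubes $q$ of the grid $n^{-1}\mathbb Z^3$ that lie in $\{2/n\le|\xi|\le n\}$. Define $P_nf$ by replacing $\hat f$ by its mean on each of these cubes, and by zero elsewhere. Then $P_n$ is the orthogonal projection of $L^2$ onto a finite-dimensional space $E_n$, which is contained in $\dot H^{-1}$ and in every $H^m$. On each cube $\max_q|\xi|\le2\min_q|\xi|$. By the Cauchy-Schwarz inequality, $P_n$ therefore has norm at most $2$ on $\dot H^{\pm1}$ and on $H^{\pm1}$. Moreover $P_nf\to f$ in $H^1$ for every $f\in H^1$. This is clear if $\hat f\in C_c(\R^3\setminus\{0\})$, and follows in general by density.

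On $E_n$ we consider the ODE
\begin{equation}\label{ODE}
\dot\zeta(r)=P_nb_r(\zeta(r)),\qquad\zeta(s)=z.
\end{equation}
Its right side is a polynomial in the real coordinates of $\zeta$, with coefficients smooth in $r$. Since $\la\zeta,P_nb_r(\zeta)\ra=-i\lambda\|e^{ir\Delta}\zeta\|_{L^6}^6$ is imaginary, the $L^2$ norm is conserved. Hence \eqref{ODE} has a global flow $\zeta(r)=\Phi^n_{r,s}(z)$, which is smooth in $(r,s,z)$.

\begin{prop}\label{prop:main}
If $M\le M_0$, then for every monomial $Q$ and every $t\in[0,T)$,
\begin{equation}\label{formula}
\int Q(\phi)\,d\nu_t(\phi)=\lim_{n\to\infty}\int Q\big(\Phi^n_{t,0}(P_n\phi)\big)\,d\nu_0(\phi).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
For two solutions with the same initial data we may choose the same measure $\nu_0$. The right side of \eqref{formula} is then the same for both. When $k=\ell$ in \eqref{monomial}, the left side is the matrix element of $U^{(k)}(-t)\gamma^{(k)}(t)$ between $f_1\otimes\dots\otimes f_k$ and $g_1\otimes\dots\otimes g_k$. These matrix elements determine $\gamma^{(k)}(t)$.
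\end{proof}

From now on we drop the index $n$ from $P_n$, $E_n$ and $\Phi^n$ whenever it is fixed.

\section{The Liouville equation}\label{sec:Liouville}

\begin{lemma}\label{lem:Liouville}
For every $F\in C^1(\R\times E)$ and $t\in[0,T)$,
\begin{equation}\label{Liouville}
\int F(t,P\phi)\,d\nu_t-\int F(0,P\phi)\,d\nu_0=\int_0^t\!\!\int\Big(\partial_sF(s,P\phi)+DF(s,P\phi)[Pb_s(\phi)]\Big)\,d\nu_s\,ds,
\end{equation}
and the inner integral is a bounded measurable function of $s$.
\end{lemma}

\begin{proof}
We first claim that every monomial satisfies
\begin{equation}\label{Liouville Q}
\int Q\,d\nu_t-\int Q\,d\nu_0=\int_0^t\!\!\int DQ(\phi)[b_s(\phi)]\,d\nu_s\,ds.
\end{equation}
Since $\phi$ and $b_s(\phi)$ are bounded in $H^{-1}$ for $\phi\in K$, we may assume by density that the $f_j$ and $g_j$ are Schwartz functions. If $k\ne\ell$, all three terms vanish by phase invariance, because $b_s(e^{i\theta}\phi)=e^{i\theta}b_s(\phi)$. The case $k=\ell=0$ is trivial. If $k=\ell\ge1$, apply $U^{(k)}(-t)$ to \eqref{mild}. By \eqref{contraction}, the Duhamel integrand, including the factor $-i\lambda$, becomes
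\[
\sum_{j=1}^k\int(|\phi\ra\la\phi|)^{\otimes(j-1)}\otimes\Big(|b_s(\phi)\ra\la\phi|+|\phi\ra\la b_s(\phi)|\Big)\otimes(|\phi\ra\la\phi|)^{\otimes(k-j)}\,d\nu_s.
\]
Taking the matrix element between $\bigotimes f_j$ and $\bigotimes g_j$ gives \eqref{Liouville Q}.

If all $f_j,g_j$ lie in $E$, then $Q=Q\circ P$. So \eqref{Liouville Q} and the product rule for absolutely continuous functions give \eqref{Liouville} for $F(s,z)=s^mQ(z)$. By linearity, \eqref{Liouville} holds for all polynomials on the real vector space $\R\times E$.

By Weierstrass's theorem, any $F\in C^1$ is a limit of polynomials, uniformly with its first derivatives on the compact set $[0,t]\times\{z\in E:\|z\|_{L^2}\le1\}$. Since $Pb_s(\phi)$ stays in a bounded subset of $E$, all integrands in \eqref{Liouville} converge uniformly on $[0,t]\times K$. Both assertions pass to the limit.
\end{proof}

\section{Stability of the finite-dimensional flow}\label{sec:flow}

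Dispersion and smallness enter only in the next lemma.

\begin{lemma}\label{lem:flow}
There is an absolute constant $M_0>0$ such that, if $M\le M_0$, $s\le t$, $z,h\in E$ and $\|z\|_{\dot H^1}\le2M$, then
\[
\|D\Phi_{t,s}(z)[h]\|_{\dot H^{-1}}\le2\|h\|_{\dot H^{-1}}.
\]
\end{lemma}

\begin{proof}
We first bound the trajectory. Let $\zeta(r)=\Phi_{r,s}(z)$ and
\[
u(r)=e^{ir\Delta}\zeta(r)=e^{ir\Delta}z+\int_s^re^{ir\Delta}\dot\zeta(\rho)\,d\rho.
\]
The function $a(\tau)=\|u\|_{S([s,\tau])}$ is finite and continuous, because $u$ is continuous with values in every $H^m$. By \eqref{ODE}, $\|\dot\zeta\|_{\dot H^1}\le2\||u|^4u\|_{\dot H^1}$. Minkowski's inequality, the Strichartz estimate \eqref{Strichartz} and the product estimate \eqref{spacetime} give
\begin{equation}\label{bootstrap}
a(\tau)\le C\|z\|_{\dot H^1}+C\int_s^\tau\|\dot\zeta(\rho)\|_{\dot H^1}\,d\rho\le C_0M+C_0a(\tau)^5.
\end{equation}
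If $(2C_0)^5M_0^4<1$, this excludes the value $a(\tau)=2C_0M$. Since $a(s)=0$, we get $a(t)\le2C_0M$.

Now let $\eta(r)=D\Phi_{r,s}(z)[h]$ and $w(r)=e^{ir\Delta}\eta(r)$. Then $\eta(s)=h$ and
\[
\dot\eta=-i\lambda Pe^{-ir\Delta}\big(3u^2\bar u^2w+2u^3\bar u\bar w\big).
\]
The number $Y=\max_{s\le r\le t}\|\eta(r)\|_{\dot H^{-1}}$ is finite, since $\eta$ is a continuous curve in $E$. Take $g\in H^1$ with $\|g\|_{\dot H^1}\le1$, and put $v(r)=e^{ir\Delta}Pg$. Then $\|v\|_{S(\R)}\lesssim1$ by \eqref{Strichartz}. On $[s,t]$ we have
\begin{equation}\label{pairing}
|\la g,\dot\eta\ra|=\Big|\int\big(3u^2\bar u^2\bar v\,w+2u^3\bar u\bar v\,\bar w\big)\,dx\Big|\le\big(3\|u^2\bar u^2\bar v\|_{\dot H^1}+2\|u^3\bar u\bar v\|_{\dot H^1}\big)Y.
\end{equation}
Integrate in time, apply \eqref{spacetime} once more, and take the supremum over $g$. This gives
\begin{equation}\label{absorb}
Y\le\|h\|_{\dot H^{-1}}+C_1a(t)^4\,Y.
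\end{equation}
The lemma follows if we also require $C_1(2C_0M_0)^4\le\frac12$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $Q$ and $t$, and set $F(s,z)=Q(\Phi_{t,s}(z))$. Differentiating the identity $F(r,\Phi_{r,s}(z))=F(s,z)$ at $r=s$ gives
\[
\partial_sF(s,z)=-DF(s,z)[Pb_s(z)].
\]
With this $F$, Lemma \ref{lem:Liouville} reads
\begin{equation}\label{error}
\int Q(P_n\phi)\,d\nu_t-\int Q\big(\Phi^n_{t,0}(P_n\phi)\big)\,d\nu_0=\int_0^te_n(s)\,ds,
\end{equation}
where
\[
e_n(s)=\int DF(s,P_n\phi)\big[P_n\big(b_s(\phi)-b_s(P_n\phi)\big)\big]\,d\nu_s.
\]

Since $f_j,g_j\in H^1$, there is a constant $C_Q$ with $|DQ(z)[h]|\le C_Q\|h\|_{\dot H^{-1}}$ whenever $\|z\|_{L^2}\le1$. For $\phi\in K$ we have $\|P_n\phi\|_{\dot H^1}\le2M$ and $\|\Phi^n_{t,s}(P_n\phi)\|_{L^2}\le1$. So the chain rule, Lemma \ref{lem:flow} and \eqref{Lipschitz} yield
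\[
|e_n(s)|\lesssim C_QM^4\int\|\phi-P_n\phi\|_{\dot H^1}\,d\nu_s(\phi).
\]
The last integrand is at most $3M$ and tends to zero for every $\phi\in K$. By dominated convergence, first in $\phi$ and then in $s$, the right side of \eqref{error} tends to zero. Likewise $\int Q(P_n\phi)\,d\nu_t\to\int Q\,d\nu_t$. This proves \eqref{formula}.
\end{proof}

The proof of Theorem \ref{thm:GP} is complete. We turn to the Hartree hierarchy.

\begin{proof}[Proof of Theorem \ref{thm:Hartree}]
Define
\begin{equation}\label{A}
A[V,f,g](x)=\iint V(y,y')f(x-y)g(x-y')\,dy\,dy'.
\end{equation}
In \eqref{contraction} and in the definition of $b_t$, the expression $|\phi|^4$ is now replaced by $A[V,|\phi|^2,|\phi|^2]$. This function is real, so \eqref{ODE} still conserves the $L^2$ norm. We repeat the argument with $H^{\pm1}$ in place of $\dot H^{\pm1}$, with $1+M$ in place of $M$ in the estimates, and with
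\[
\widetilde S(I)=L^5(I;W^{1,30/11})\cap L^\infty(I;H^1)
\]
in place of $S(I)$. By \eqref{Hartree fixed}, the analogue of \eqref{Lipschitz} holds with a constant depending on $V$. Only Lemma \ref{lem:flow} needs comment.

Write $V=V_1+V_2$ with $V_1\in L^1$ and $V_2\in L^\infty$. Suppose that $t-s\le\delta$, and put $\kappa=\|V_1\|_{L^1}+\delta\|V_2\|_{L^\infty}$. By \eqref{Hartree spacetime}, the term $a(\tau)^5$ in \eqref{bootstrap} gains a factor $\kappa$. The continuity argument now starts from $a(s)=\|z\|_{H^1}\le C_0(1+M)$.

In \eqref{pairing} there are five terms, each of the form
\[
\iiint V(x-y,x-y')\,(u_1u_2)(y)\,(u_3u_4)(y')\,(u_5\bar v)(x)\,dx\,dy\,dy',
\]
where one $u_j$ is $w$ or $\bar w$ and the others are $u$ or $\bar u$. Integrate last in the variable that carries $w$. Then $w$ or $\bar w$ is paired with a function $A[W,v_1v_2,v_3v_4]v_5$, in which one $v_j$ is $\bar v$ and the others are $u$ or $\bar u$. Here $W(p,p')$ is $V(p,p')$, $V(-p,p'-p)$ or $V(p'-p,-p)$, according as that variable is $x$, $y$ or $y'$. These substitutions preserve the $L^1$ and $L^\infty$ norms. So, by \eqref{Hartree spacetime}, the last term of \eqref{absorb} also gains a factor $\kappa$.

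Thus the lemma holds as soon as $\kappa(1+M)^4$ is below an absolute constant. We arrange this by taking $V_1=V\mathbf 1_{\{|V|>L\}}$ with $L$ large, and then $\delta$ small. Uniqueness follows for $t\le\delta$. The hierarchy is autonomous and $\delta$ depends only on $M$ and $V$, so iteration gives uniqueness on $[0,T)$.
\end{proof}

\begin{remark}
The normalization $\Tr\gamma^{(k)}=1$ for admissible sequences, which is implicit in \cite{HTX}, can be dropped. Without it the $\nu_t$ are finite measures on $K$. By \eqref{moments} and approximation in $\dot H^1\cap\dot H^{-1}$, identity \eqref{Liouville Q} still holds for $Q=|\la f,\cdot\ra|^2$ with $f\in E_n$. Sum over an orthonormal basis of $E_n$, use $|\la P_n\phi,b_s(\phi)\ra|\lesssim\|\phi\|_{\dot H^1}^6$, and let $n\to\infty$. For the GP hierarchy this gives $\Tr\gamma^{(1)}(t)\le\Tr\gamma^{(1)}(0)+CtM^6$. On a bounded time interval we may therefore divide both solutions by one constant and add point masses at $\phi=0$, so as to obtain probability measures. The proof of Theorem \ref{thm:GP} then applies unchanged.
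\end{remark}

\appendix

\section{Multilinear estimates}\label{sec:appendix}

Since $\frac25+3\cdot\frac{11}{30}=\frac32$, the pair $(5,\frac{30}{11})$ is a non-endpoint Strichartz pair on $\R^3$. Thus $\|e^{it\Delta}f\|_{L^5(\R;L^{30/11})}\lesssim\|f\|_{L^2}$; see \cite[Theorem 2.3.3]{Cazenave}. Consequently
\begin{equation}\label{Strichartz}
\|e^{it\Delta}f\|_{S(\R)}\lesssim\|f\|_{\dot H^1},\qquad\|e^{it\Delta}f\|_{\widetilde S(\R)}\lesssim\|f\|_{H^1}.
\end{equation}
All norms below are invariant under spatial translation and complex conjugation.

\begin{prop}[Estimates for GP]\label{prop:GP}
For every interval $I$,
\begin{align}
\|f_1\cdots f_5\|_{\dot H^{-1}}&\lesssim\prod_{j=1}^5\|f_j\|_{\dot H^1},\label{fixed time}\\
\|u_1\cdots u_5\|_{L^1(I;\dot H^1)}&\lesssim\prod_{j=1}^5\|u_j\|_{S(I)}.\label{spacetime}
\end{align}
\end{prop}

\begin{proof}
The first bound follows from H\"older's inequality and the embeddings $\dot H^1\subset L^6$ and $L^{6/5}\subset\dot H^{-1}$. For the second, $\frac{11}{30}+\frac4{30}=\frac12$ and $\dot W^{1,30/11}\subset L^{30}$ give
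\[
\|(\nabla u_1)u_2\cdots u_5\|_{L^2}\le\|\nabla u_1\|_{L^{30/11}}\prod_{j=2}^5\|u_j\|_{L^{30}}\lesssim\prod_{j=1}^5\|\nabla u_j\|_{L^{30/11}}.
\]
Now use the product rule, and H\"older's inequality in time.
\end{proof}

\begin{prop}[Estimates for Hartree]
If $V=V_1+V_2$, then for every bounded interval $I$,
\begin{align}
\|A[V,f_1f_2,f_3f_4]f_5\|_{H^{-1}}&\lesssim\big(\|V_1\|_{L^1}+\|V_2\|_{L^\infty}\big)\prod_{j=1}^5\|f_j\|_{H^1},\label{Hartree fixed}\\
\|A[V,u_1u_2,u_3u_4]u_5\|_{L^1(I;H^1)}&\lesssim\big(\|V_1\|_{L^1}+|I|\,\|V_2\|_{L^\infty}\big)\prod_{j=1}^5\|u_j\|_{\widetilde S(I)}.\label{Hartree spacetime}
\end{align}
\end{prop}

\begin{proof}
Proposition \ref{prop:GP} holds, with the same proof, for the norms $H^{\pm1}$ and $\widetilde S(I)$. By \eqref{A}, the contribution of $V_1$ is an integral against $V_1$ of products of five translates, so Minkowski's inequality bounds it. For $V_2$ we use
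\[
\|A[V_2,f,g]\|_{W^{1,\infty}}\lesssim\|V_2\|_{L^\infty}\|f\|_{W^{1,1}}\|g\|_{W^{1,1}},\qquad\|f_1f_2\|_{W^{1,1}}\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}.
\]
These give $\|A[V_2,f_1f_2,f_3f_4]f_5\|_{H^1}\lesssim\|V_2\|_{L^\infty}\prod_j\|f_j\|_{H^1}$, which suffices for both bounds.
\end{proof}

\end{document}
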